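\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.95\linewidth}
\textsc{#1}\\ \textbf{Preprocess:} #2\\ \textbf{Query:} #3\end{minipage}}\par\medskip}

\title{Text Indexing: Tight Bounds for Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A substring of a text is \emph{frequent} if it has more occurrences than letters.
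Bals et al.\ showed that a text of length $n$ has at most $n$ frequent substrings.
They used this to turn reporting indexes into counting indexes of $\cO(n)$ words with
optimal query time. For monotone counts over an alphabet of size $\sigma$, Pissis and
Thankachan lowered the space to $\cO(n\log\sigma+n(\log\log n)^2)$ bits.
Under the same hypotheses we obtain $\cO(n\log\sigma+n(\log\log\log n)^2)$ bits,
and we prove that this is optimal for every $\sigma$ if the count is treated as a black box.
For counts that can be read off the sorted occurrences in linear time, such as the number
of non-overlapping occurrences, $\cO(n\log\sigma\log^*n)$ bits suffice.
We also determine the maximum number of frequent substrings exactly, for all $n$ and
$\sigma$, and we reduce the construction time of the index for strings with semigroup
utilities from $\widetilde{\cO}(n\sqrt n)$ to $\cO(n)$.
\end{abstract}

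\section{Introduction}

A text index stores a text $T=T[0\dd n)$ over the alphabet $[0,\sigma)$ and answers
queries about a pattern $P$ of length $m$. We write $\Occ(P)$ for the set of starting
positions of $P$ in $T$ and $\occ(P)$ for its size. The suffix tree~\cite{Wei} uses
$\cO(n)$ words, lists $\Occ(P)$ in $\cO(m+\occ(P))$ time, and returns $\occ(P)$ in
$\cO(m)$ time. Other counts, such as the largest number of non-overlapping
occurrences~\cite{AP}, are harder to support, since they can change along an edge of
the tree. They are harder still in \emph{compact} space, that is, in $\cO(n\log\sigma)$
bits, where the compressed suffix array~\cite{GV} spends $\cO(\log_\sigma^\epsilon n)$
time on each occurrence that it lists.

Bals, Charalampopoulos, Lachish, Pissis, and Verbeek~\cite{BCL} gave a general method for
such queries. Call a non-empty string $U$ \emph{frequent} if $\occ(U)>|U|$. They proved
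that $T$ has at most $n$ frequent substrings, and they exhibited texts with
$n-2\sqrt n+2$ of them when $n$ is a square. Their index stores the answers for frequent
patterns and computes all other answers from $\Occ(P)$. Our first result closes the gap
between their two bounds, for every length and every alphabet.

\begin{theorem}\label{thm:exact}
Let $n\ge1$, $\sigma\ge2$, and $\Delta_\sigma(p)=\sum_{\ell\ge1}\max\{0,p-\sigma^\ell\}$.
The maximum number of frequent substrings of a length-$n$ text over $\sigma$ letters is
\[
\max_{1\le p\le n}\Bigl(n+1-p-\Bigl\lfloor\frac{n+1}{p+1}\Bigr\rfloor-\Delta_\sigma(p)\Bigr).
\]
This is at most $n+3-\lceil2\sqrt{n+2}\,\rceil$, with equality if $\sigma\ge\sqrt{n+2}$.
For fixed $\sigma$ it equals $n-(1+o(1))\sqrt{2n\log_\sigma n}$.
\end{theorem}

The framework of~\cite{BCL} needs $\Theta(n\log n)$ bits to answer queries in $\cO(m)$
time. Pissis and Thankachan~\cite{PT} did better for the following class of queries.
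A \emph{monotone count} is an integer function $\phi$ with $0\le\phi(P)\le\occ(P)$ and
$\phi(Pc)\le\phi(P)$ for every pattern $P$ and letter $c$. We say that $\phi$ has
\emph{cost} $t$ if a given routine computes $\phi(P)$ from $P$ and the sorted list
$\Occ(P)$ in $\cO(m+t\cdot\occ(P))$ time. The hypotheses of~\cite{PT} imply cost
$t=\log\log n$. Under them, that paper achieves $\cO(m)$ time in
$\cO(n\log\sigma+n(\log\log n)^2)$ bits, and $\cO(m\log_\sigma^\epsilon n)$ time in compact
space. To our knowledge these are the best bounds so far. Our main result improves both.
Here $\log^{(j)}$ is the $j$-fold logarithm.

\begin{theorem}[Algorithmic Framework]\label{thm:main}
Let $\phi$ be a monotone count of cost $t\in[2,n]$, and let $1\le g\le t/2$.
If $t\ge\log^{(j)}n$ for a fixed $j$, then there is an index of
\[
\cO\bigl(n\log\sigma+n\log^2(t/g)\bigr)
\]
bits that returns $\phi(P)$ in $\cO(gm)$ time. Without the condition $t\ge\log^{(j)}n$,
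the same holds with $n\log\sigma\log^*n$ in place of $n\log\sigma$.
\end{theorem}

For $t=\log\log n$, this gives $\cO(m)$ time in $\cO(n\log\sigma+n(\log\log\log n)^2)$ bits,
and $\cO(m\log\log n)$ time in compact space. The term $n\log\sigma$ is necessary, because
for $\phi=\occ$ the answers determine $T$. One might hope that the second term can be
removed. It cannot, as long as the index learns about $\phi$ only from its stored bits and
from calls to the routine. We call such an index \emph{black-box}; Section~\ref{sec:lower}
gives the formal definition.

\begin{theorem}[Lower Bound]\label{thm:lower}
For every $C$ there is a constant $c$ such that, whenever $c\le t/g\le\sqrt n$, some binary
text of length $n$ has the following property. Every black-box index with query time
at most $Cgm$ needs $\Omega(n\log^2(t/g))$ bits for some monotone count of cost $t$.
\end{theorem}

The proof of Theorem~\ref{thm:main} keeps the division of~\cite{BCL} into stored and
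reported patterns. It also keeps the idea of~\cite{PT} that monotonicity makes the stored
answers compressible. The new ingredient is that deleting a few leading letters rarely
carries a substring across a frequency threshold (Lemma~\ref{lem:cross}). We can afford to
store the answers for the exceptions. Every other pattern may be shifted to a sparse set of
sampled suffixes, as in sparse suffix trees~\cite{KU}, and such suffixes can be located
much faster than arbitrary ones.

As applications, we count non-overlapping, consecutive, and property-restricted occurrences
in $\cO(m)$ time and $\cO(n\log\sigma\log^*n)$ bits. These counts have constant cost, and
here we fall short of the ideal statement: we do not know whether the factor $\log^*n$ can
be removed for all counts of constant cost. We also make no claim about the construction
time in Theorem~\ref{thm:main}.

Construction time is the subject of our last result. Let each position $q$ carry a utility
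$w[q]$ from a commutative semigroup, and let $W(P)$ be the sum of the utilities under all
occurrences of $P$, with multiplicity. This generalizes the problem of Bernardini et
al.~\cite{BCC}. In~\cite[Section~7]{BCL}, an index for $W$ is built in
$\widetilde{\cO}(n\sqrt n)$ time, assuming that sums of fragments of $w$ are available in
constant time. We reach linear time and drop the assumption.

\begin{theorem}\label{thm:build}
For every commutative semigroup with $\cO(1)$-word elements and an $\cO(1)$-time operation,
an $\cO(n)$-word index returning $W(P)$ in $\cO(m)$ time can be built in $\cO(n)$ expected time.
\end{theorem}

Randomness is used only to hash the edges of tries~\cite{FKS}. It is unnecessary for
constant $\sigma$, and the dictionaries of~\cite{Ruz} give deterministic time
$\cO(n(\log\log n)^2)$ in general. Throughout, we use a word RAM with $\Theta(\log n)$-bit
words, assume $2\le\sigma\le n^{\cO(1)}$, and take logarithms in base two.

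\paragraph{Paper organization.}
Section~\ref{sec:comb} contains the combinatorics, including Theorem~\ref{thm:exact}.
Section~\ref{sec:frame} proves Theorem~\ref{thm:main}, and Section~\ref{sec:apps} applies it.
Sections~\ref{sec:lower} and~\ref{sec:build} prove Theorems~\ref{thm:lower}
and~\ref{thm:build}, respectively.

\section{The Combinatorial Lemmas}\label{sec:comb}

Every non-empty substring of a frequent string is frequent. We call a frequent string
\emph{terminal} if it is not a proper prefix of a frequent string. The next lemma sharpens
the injection argument of~\cite{BCL}.

\begin{lemma}\label{lem:terminal}
If the longest frequent substring has length $L$, then
$L+\sum_{U\text{ terminal}}(|U|+1)\le n+1$.
\end{lemma}
\begin{proof}
Let each terminal $U$ reserve its first $|U|+1$ occurrences. No terminal is a prefix of
another, so no position is reserved twice. It suffices to find $L$ unreserved positions
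in $[0,n]$.

For $\ell\in[1,L]$, let $i_\ell$ be the largest $i\le n-\ell$ such that $T[i\dd i+\ell)$ has
at least $\ell+1$ occurrences in $[0,i]$. Deleting the first letter shows that
$i_{\ell-1}\ge i_\ell+1$ for $\ell\ge2$, so the positions $i_\ell+1$ are distinct.
Suppose that a terminal $U$ reserves $i_\ell+1$.

\step{Case 1: $|U|\ge\ell$.}
The $(|U|+1)$th occurrence of $U$ lies to the right of $i_\ell$. The length-$\ell$ prefix of
$U$ at that position contradicts the maximality of $i_\ell$.

\step{Case 2: $|U|<\ell$.}
Then $U$ occurs at offset $1$ in $T[i_\ell\dd i_\ell+\ell)$. Hence $U$ has at least
$\ell+1\ge|U|+2$ occurrences in $[0,i_\ell+1]$, and it does not reserve the last of them.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exact}]
The term with $p=1$ is non-negative, so we may assume that $T$ has $F\ge1$ frequent substrings.
Let $c_\ell$ count those of length $\ell$, and let $d_\ell$ count the terminals of length
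at least $\ell$. Then $c_\ell\le\min\{d_\ell,\sigma^\ell\}$. Let $p=c_{\ell^*}$ be the largest
$c_\ell$. If $\sigma^\ell<p$, then $\ell<\ell^*\le L$, so $d_\ell\ge p$. For such $\ell$, both
$d_\ell-c_\ell$ and $p-c_\ell$ are at least $p-\sigma^\ell$. Summing over $\ell\in[1,L]$ and
using Lemma~\ref{lem:terminal} with $d_1\ge p$, we get
\[
F+\Delta_\sigma(p)\le\min\Bigl\{\sum_\ell d_\ell,\ pL\Bigr\}\le\min\{n+1-p-L,\ pL\}.
\]
Put $q=\lfloor(n+1)/(p+1)\rfloor$. If $L\ge q$, the first entry is at most $n+1-p-q$.
Otherwise the second entry is at most $p(q-1)\le n+1-p-q$.
\end{proof}

For the matching texts we use generalized de Bruijn words, which go back to work of Yoeli
and Lempel.

\begin{lemma}[{\cite[Corollary~1]{GHS}}]\label{lem:db}
For all $\sigma\ge2$ and $p\ge1$, some circular word $X$ of length $p$ over $\sigma$ letters
has exactly $\min\{p,\sigma^\ell\}$ distinct factors of each length $\ell\le p$.
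\end{lemma}

\begin{proposition}\label{prop:tight}
For $p\le n$ and $q=\lfloor(n+1)/(p+1)\rfloor$, the length-$n$ prefix of $X^\infty$ has at
least $n+1-p-q-\Delta_\sigma(p)$ frequent substrings.
\end{proposition}
\begin{proof}
Fix a length $\ell$. The string $X^\infty[z\dd z+\ell)$, for $z\in[0,p)$, is frequent if
$z+p\ell\le n-\ell$. This holds for all $p$ values of $z$ when $\ell<q$, and for
$n+1-q(p+1)$ values when $\ell=q$. In total we obtain $n+1-p-q$ pairs $(z,\ell)$.
For each $\ell$, the $p$ strings take $\min\{p,\sigma^\ell\}$ distinct values; for $\ell>p$
this follows from the case $\ell=p$. So at most $\max\{0,p-\sigma^\ell\}$ pairs of length
$\ell$ are lost to repetitions.
\end{proof}

This proves the formula in Theorem~\ref{thm:exact}. With $k=p+1$, its $p$th term equals
$n+3-k-\lceil(n+2)/k\rceil-\Delta_\sigma(p)$. The integer $k+\lceil(n+2)/k\rceil$ is at least
$S=\lceil2\sqrt{n+2}\,\rceil$. It equals $S$ for $k=\lceil S/2\rceil$, because
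$\lceil S/2\rceil\lfloor S/2\rfloor=\lfloor S^2/4\rfloor\ge n+2$. This $k$ has $p<\sqrt{n+2}$,
so $\Delta_\sigma(p)=0$ when $\sigma\ge\sqrt{n+2}$. For fixed $\sigma$, we have
$\Delta_\sigma(p)=p\log_\sigma p-\cO(p)$. The minimum of $n/p+p\log_\sigma p$ is
$(1+o(1))\sqrt{2n\log_\sigma n}$, attained near $p=\sqrt{2n/\log_\sigma n}$.
The proof of Theorem~\ref{thm:exact} is complete.

Our data structures rely on two further lemmas. Part~(a) of the first is a real-valued form
of~\cite[Corollaries~1.3 and~1.4]{BCL}.

\begin{lemma}\label{lem:charge}
(a) For $\lambda>0$, at most $n/\lambda$ non-empty strings $U$ satisfy $\occ(U)>\lambda|U|$.
(b) The frequent substrings whose length is a power of two have total length at most $2n$.
\end{lemma}
\begin{proof}
For (a), charge $1/\occ(U)$ to each occurrence of each such $U$. If the longest string
charged to position $i$ has length $\ell$, then $i$ receives at most $\ell$ charges, each
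below $1/(\lambda\ell)$. For (b), charge $|U|/\occ(U)$ instead. Position $i$ then receives
at most $(1+2+4+\dots+\ell)/\ell<2$.
\end{proof}

\begin{lemma}[Crossing Lemma]\label{lem:cross}
Let $\Lambda\ge1$ be an integer and $q$ a non-decreasing function. The substrings $U$ with
$|U|\ge\Lambda$ and
\[
\occ(U)\le q(|U|)<\occ\bigl(U[\Lambda-1\dd|U|)\bigr)
\]
have at most $n(\Lambda-1)$ occurrences in total.
\end{lemma}
\begin{proof}
Fix an end $j\in[1,n]$, and call $i\in[0,j)$ \emph{good} if $\occ(T[i\dd j))\le q(j-i)$.
The good positions form a prefix of $[0,j)$. If $U=T[i\dd j)$ is as in the statement, then
$i$ is good and $i+\Lambda-1$ is not. Hence $i$ is one of the last $\Lambda-1$ good positions.
\end{proof}

\section{Algorithmic Framework}\label{sec:frame}

We use the following known tools. Operations take $\cO(1)$ time unless stated otherwise.
\begin{enumerate}
\item[(T1)] A bit vector of length $N$ with $M\ge1$ ones supports rank and select in
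$\cO(M\log(2N/M)+N\log\log N/\log N)$ bits~\cite{RRR}.
\item[(T2)] An increasing sequence of $M$ integers below $u=n^{\cO(1)}$ supports access in
$\cO(M\log(2u/M))$ bits, by Elias--Fano coding~\cite{Eli} with a select structure.
\item[(T3)] A minimal perfect hash function on $M$ keys of $\cO(\log n)$ bits takes
$\cO(M+\log n)$ bits~\cite{HT}.
\item[(T4)] An $\cO(n\log\sigma)$-bit index finds the suffix array range of $P$ in $\cO(m)$
time~\cite{BN}.
\item[(T5)] Let $Y$ be a string of length $N$ over $A\le N$ symbols that can be read only by
probing single symbols. For every $\tau\ge1$, an index of
$\cO(N(1+\frac{\log A}{\tau}+\log\log A))$ bits finds the $y$th occurrence of a given symbol
with $\cO(\tau)$ probes and $\cO(\tau)$ further time~\cite{GOR}.
\item[(T6)] With $\cO(N)$ words, any subarray of a length-$N$ array can be listed in sorted
order in $\cO(1)$ time per element~\cite{BFGL}.
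\item[(T7)] An ordered set of $\log^{\cO(1)}n$ words supports insertion, deletion, and
minimum~\cite{PaT}.
\end{enumerate}

\subsection{Storing the Answers}

The \emph{class} of a non-empty substring $U$ is the integer $k$ with
$2^{-k}<\occ(U)/|U|\le2^{1-k}$. For a set $\cH$ of substrings, $\cH_k$ denotes its members of
class $k$. The next lemma generalizes the $\cO(n(\log\log n)^2)$-bit encoding of~\cite{PT},
and it needs no suffix tree.

\begin{lemma}\label{lem:store}
Let $\kappa\ge1$ be an integer. Let $\cH$ be a set of non-empty substrings, closed under
non-empty prefixes, with $|\cH_k|=\cO(n/k^2)$ for all $k>\kappa$. For every monotone count
$\phi$, a structure of $\cO(n\kappa^2)$ bits returns $\phi(P)$ for any $P\in\cH$ in $\cO(m)$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:charge}(a), $|\cH_k|\le n2^k$ for every $k$. Hence
\begin{equation}\label{eq:tails}
|\cH|=\cO(n2^\kappa)\qquad\text{and}\qquad\sum_{|k|>\kappa}|\cH_k|\log|k|=\cO(n).
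\end{equation}
View $\cH$ as a trie, and give its root the value $\phi=n$. For $U\in\cH$, let $\delta(U)\ge0$
be the decrease of $\phi$ from the parent of $U$ to $U$, and let $x(U)=\min\{\delta(U),\phi(U)\}$.
We claim that
\begin{equation}\label{eq:drop}
\sum_{U\in\cH_k}x(U)\le4n\qquad\text{for every }k.
\end{equation}
Charge $x(U)/\occ(U)$ to each occurrence of $U\in\cH_k$. Let $V_1,\dots,V_z$ be the strings
charged to one position, by increasing length. Each has
$\occ(V_y)>2^{-k}|V_1|\ge\occ(V_1)/2$. By monotonicity,
$\sum_yx(V_y)\le\phi(V_1)+\sum_{y\ge2}\delta(V_y)\le2\occ(V_1)$.
So the position receives at most $4$, which proves~\eqref{eq:drop}.

\step{Marked nodes.}
Mark $U$ if $|U|=1$, if $U$ has a sibling, or if $\delta(U)>0$. Nodes that are pairwise
incomparable have disjoint occurrences, so there are at most $n$ of them. In particular the
trie has at most $n$ leaves, and the first two rules mark at most $2n$ nodes. For the same
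reason, at most $n$ nodes have $\delta(U)>0=\phi(U)$. Every other marked node has $x(U)\ge1$.
By~\eqref{eq:drop} for $|k|\le\kappa$ and by~\eqref{eq:tails} for $|k|>\kappa$, the number of
marked nodes is $M=\cO(n\kappa)$.

An unmarked node is an only child. Thus $\cH$ splits into paths, each consisting of a marked
node followed by unmarked ones. The \emph{record} of a marked $U$ holds the number $d(U)$ of
nodes on its path, the value $x(U)$, and a bit saying whether $x(U)$ is $\delta(U)$ or $\phi(U)$.
It takes $\cO(1+\log(1+d(U))+\log(1+x(U)))$ bits.

\step{Space.}
We use the inequality $\log(1+y)\le a+2y/2^a$, valid for $a,y\ge0$. With $a=\kappa$, the
lengths $d(U)$ cost $\cO(\kappa M+|\cH|/2^\kappa)=\cO(n\kappa^2)$ bits. With $a=0$, the values
$x(U)$ cost $\cO(n)$ bits in each class with $|k|\le\kappa$. With $a=2\log|k|$, they cost
$\cO(|\cH_k|\log|k|+n/k^2)$ bits in each other class, which sums to $\cO(n)$.

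\step{Query.}
Fix a Karp--Rabin fingerprint~\cite{KR} of $\cO(\log n)$ bits that is injective on the
substrings of $T$. Store the records in the order given by (T3) on the fingerprints of the
marked nodes, and delimit their fields with (T1). Given $P$, compute the fingerprints of its
prefixes. Start with $\ell=1$ and the value $n$. While $\ell\le m$, read the record of the
marked node $P[0\dd\ell)$, update the value accordingly, and add its path length to $\ell$.
Since $\phi$ is constant on each path, the final value is $\phi(P)$.
\end{proof}

\subsection{Locating Sampled Suffixes}

Let $s$ be the largest power of two not exceeding $\max\{1,\frac14\log_\sigma n\}$, so that
$s\log\sigma=\Theta(\log n)$. Pad $T$ with a new letter to a length $n'<n+s$ divisible by $s$.
We store the padded text in packed form, so any $s$ consecutive letters can be read in $\cO(1)$ time.
The \emph{rank} of a position in $[0,n']$ is the lexicographic rank of its suffix.
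To \emph{locate} a position is to compute it from its rank.

For a power of two $\Lambda\le s$, a \emph{$\Lambda$-sample} is a position divisible by $\Lambda$.
For each such $\Lambda$, we mark the ranks of the $\Lambda$-samples using (T1). This takes
$\cO(n)$ bits in total. We also store the $s$-samples in an array in rank order, with (T6) on
top, in $\cO(n\log\sigma)$ bits. The next lemma is the construction of Grossi and
Vitter~\cite{GV}, started at an arbitrary spacing.

\begin{lemma}\label{lem:base}
For every power of two $G\le s$, a structure of $\cO(n\log\sigma)$ bits locates any
$(s/G)$-sample in $\cO(\sqrt G)$ time.
\end{lemma}
\begin{proof}
List the $\Lambda$-samples $p<n'$ in rank order, and pair the block $T[p\dd p+\Lambda)$ with
the index of $p+\Lambda$ among the $\Lambda$-samples in rank order. These pairs increase
lexicographically. By (T2), they fit in $\cO((n/\Lambda)\cdot\Lambda\log\sigma)$ bits and let us
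\emph{jump} from the rank of $p$ to the rank of $p+\Lambda$ in $\cO(1)$ time.

Store the jumps for $\Lambda=s/G$ and for $\Lambda=s/G'$, where $G'=2^{\lfloor(\log G)/2\rfloor}$.
Fewer than $G/G'$ short jumps reach an $(s/G')$-sample, and fewer than $G'$ long jumps then reach
an $s$-sample. We look up its position and subtract the distance travelled.
\end{proof}

We call this structure the \emph{base for $G$}. We cannot afford a base for every spacing that we
need. However, one base serves many finer spacings at little extra cost.

\begin{lemma}\label{lem:refine}
Suppose that the base for $G$ is stored. For every power of two $\Lambda\le s/G$ and every
$\tau\ge1$, any $\Lambda$-sample can be located in $\cO(\tau\sqrt G)$ time using
$\cO\bigl(\frac n\Lambda(\frac{\log n}{G\tau}+\log\log n)\bigr)$ additional bits.
\end{lemma}
\begin{proof}
Let $\Lambda'=s/G$. The \emph{type} of a $\Lambda$-sample is its distance
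$d\in\{0,\Lambda,\dots,\Lambda'-\Lambda\}$ to the first $\Lambda'$-sample at or after it. List the
$\Lambda$-samples in rank order and store their types. For each type, mark its members in this
list using (T1). There are at most $s=\cO(\log n)$ types, so this takes
$\cO((n/\Lambda)\log\log n)$ bits. From the rank of a $\Lambda$-sample we now obtain its type $d$
and its index $z$ among the samples of that type. Type $0$ is handled by the base.

For $d>0$, let $Y_d$ be the string that lists, for the $\Lambda'$-samples $p$ in rank order, the
block $T[p-d\dd p)$ as a single symbol. For $p=0$ we use a special largest symbol.
Its alphabet has size at most $(\sigma+1)^d+1\le\sqrt n+1$, which is below its length for large $n$.
We do not store $Y_d$, since the base and the packed text let us probe it in $\cO(\sqrt G)$ time.
We store the index (T5) for $Y_d$, and its symbol frequencies in unary with (T1).
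The strings $Y_d$ have total length $\cO(n/\Lambda)$, and their symbols have
$\cO(\Lambda'\log\sigma)=\cO((\log n)/G)$ bits. This gives the stated space.

The samples $p-d$ are ordered first by their blocks $T[p-d\dd p)$ and then by the rank of $p$.
So the $z$th of them corresponds to the $z$th entry of $Y_d$ in stably sorted order. The unary
frequencies identify this entry as the $y$th occurrence of some symbol, and (T5) finds it with
$\cO(\tau)$ probes. This yields the rank of $p$. We locate $p$ with the base and return $p-d$.
\end{proof}

\subsection{The Index}

Let $\kappa=\max\{80,\lceil\log(t/g)\rceil\}$. For $k\ge\kappa$, put $\Lambda_k=1$ if
$k\ge\frac12\log s$. Otherwise let $\Lambda_k$ be the largest power of two not exceeding
$s/(2^kk^2)$; this bound is at least $1$, because $s>4^k$.

\begin{lemma}\label{lem:locate}
There is a structure that, for every $k\ge\kappa$, locates any $\Lambda_k$-sample in
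$\cO(2^k+t)$ time. It takes $\cO(n\log\sigma\log^*n)$ bits, and $\cO(n\log\sigma)$ bits if
$t\ge\log^{(j)}n$ for a fixed $j$.
\end{lemma}
\begin{proof}
The base for $G=s$ handles every $k\ge\frac12\log s$. Let $\gamma_1$ be the least multiple of $8$
that is at least $\max\{80,\log t\}$, and let $\gamma_{i+1}=2^{\gamma_i/8}$. These are increasing
multiples of $8$, and $\gamma_{i+2}\ge2^{\gamma_i}$. Store the base for $2^{\gamma_i}$ whenever
$\gamma_i<\frac12\log s$. There are $\cO(\log^*n)$ such bases, and $\cO(j)$ if $t\ge\log^{(j)}n$.

For $\gamma_1\le k<\frac12\log s$, choose $i$ with $\gamma_i\le k<\gamma_{i+1}$, and let
$G=2^{\gamma_i}$. Then $k^8<G\le2^k$. Lemma~\ref{lem:refine} with $\Lambda=\Lambda_k$ and
$\tau=2^k/\sqrt G$ gives time $\cO(2^k)$. As $1/\Lambda_k\le2^{k+1}k^2/s$, its space is
\[
\cO\Bigl(n\log\sigma\cdot\frac{k^2}{\sqrt G}+\frac{n2^kk^2\log\log n}{s}\Bigr).
\]
The first terms sum to $\cO(n\log\sigma)$, because $k^2/\sqrt G<1/k^2$. The second terms sum to
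$\cO(n\log^2s\cdot\log\log n/\sqrt s)$. This is also $\cO(n\log\sigma)$, because
$\log n=\cO(s\log\sigma)$ implies $\log\log n=\cO(\log s\cdot\log\sigma)$.

Finally, for $\kappa\le k<\gamma_1$, every $\Lambda_k$-sample is a $\Lambda_{\gamma_1}$-sample and
is located in $\cO(2^{\gamma_1})=\cO(t)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa_0=\max\{\kappa,\lceil\frac12\log s\rceil\}$, so that $\Lambda_{\kappa_0}=1$.
A \emph{level} consists of a spacing $\Lambda$ and a non-decreasing \emph{quota} $q$. We use:
\begin{itemize}
\item level $k$, for each $k\in[\kappa,\kappa_0]$, with $\Lambda=\Lambda_k$ and
$q(m)=\min\{m/2^k,\log^3n\}$;
\item the \emph{explicit} level, with $\Lambda=s$ and $q(m)=m/2^\kappa$.
\end{itemize}
Let $\cH$ consist of the non-empty substrings shorter than $s$, together with the substrings $U$
with $|U|\ge s$ such that
\[
\occ\bigl(U[\Lambda-1\dd|U|)\bigr)>q(|U|)\qquad\text{at every level.}
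\]
Shortening $U$ from the right can only raise the left side and lower the right side, so $\cH$ is
closed under non-empty prefixes. The index consists of (T4), the structures of the previous
subsection and of Lemma~\ref{lem:locate}, and Lemma~\ref{lem:store} for $\cH$.

\step{Space.}
We check the hypothesis of Lemma~\ref{lem:store}. Consider $\cH_{k+1}$ with $k\ge\kappa$; it is empty
unless $k\le\log n$. Fewer than $\sigma^s\le n^{1/4}$ strings are shorter than $s$, and there are none
if $s=1$. Every other $U\in\cH_{k+1}$ satisfies $s/2^{k+1}<\occ(U)\le|U|/2^k$.

If $\occ(U)>\log^3n$, we apply Lemma~\ref{lem:cross} to the explicit level, whose quota is at least
$\occ(U)$. There are at most $ns/\log^3n=\cO(n/k^2)$ such strings.

If $\occ(U)\le\log^3n$, then $\occ(U)$ is within the quota of level $\min\{k,\kappa_0\}$. For
$k\ge\kappa_0$ this contradicts $U\in\cH$, since $\Lambda_{\kappa_0}=1$. For $k<\kappa_0$,
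Lemma~\ref{lem:cross} bounds the number of such strings by $n\Lambda_k2^{k+1}/s\le2n/k^2$.

Hence the stored answers take $\cO(n\kappa^2)=\cO(n\log^2(t/g))$ bits.

\step{Choosing a level.}
Given $P$, find its range of ranks $[l,r]$ with (T4), and return $0$ if it is empty.
If $m<s$, then $P\in\cH$ and we return the stored answer. Otherwise, for each $e\in[0,s)$, let
$R_e$ be the interval whose endpoints are obtained from $l$ and $r$ by $e$ jumps of length one.
These jumps are part of the base for $G=s$, and all $R_e$ are found in $\cO(s)$ time.
Deleting a common prefix preserves the order of suffixes. So every suffix with rank in $R_e$
starts with $P[e\dd m)$, and $R_e$ contains the rank of $i+e$ for each $i\in\Occ(P)$.

A \emph{candidate} at a level of spacing $\Lambda$ is a pair $(e,p)$, where $e<\Lambda$ and $p$ is a
$\Lambda$-sample with rank in $R_e$. Every $i\in\Occ(P)$ equals $p-e$ for exactly one candidate.
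Also, $(e,p)\mapsto p-e+\Lambda-1$ maps the candidates injectively to occurrences of
$P[\Lambda-1\dd m)$. The number $c$ of candidates therefore satisfies
\[
\occ(P)\le c\le\occ\bigl(P[\Lambda-1\dd m)\bigr).
\]
We compute $c$ with $\cO(\Lambda)$ rank queries. Over all levels this takes $\cO(s)=\cO(m)$ time.
If $c>q(m)$ at every level, then $P\in\cH$ and we return the stored answer.

\step{Reporting.}
Otherwise take a level with $c\le q(m)$. At level $k$, we locate the candidates in
$\cO(c(2^k+t))=\cO(gm)$ time, since $c\le m/2^k$ and $2^k\ge t/g$. We sort the values $p-e$ in
$\cO(c)$ time with (T7), which applies because $c\le\log^3n$. At the explicit level, the candidates
for each $e$ form a subarray of the array of $s$-samples. We list these subarrays in sorted order with
(T6), and merge the $s$ lists of values $p-e$ with (T7), in $\cO(s+c)$ time.

In both cases we keep a candidate if $p\ge e$ and $T[p-e\dd p)=P[0\dd e)$. As $e<s$, this test takes
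$\cO(1)$ time on packed strings. What remains is $\Occ(P)$ in sorted order. The routine for $\phi$
then takes $\cO(m+tc)=\cO(gm)$ time, because $c\le m/2^\kappa$.
\end{proof}

\section{Applications}\label{sec:apps}

We revisit three problems studied in both~\cite{BCL} and~\cite{PT}.

\paragraph{Non-overlapping occurrences.}
The query asks for the largest number of pairwise disjoint occurrences of $P$. Disjoint occurrences
of $Pc$ give disjoint occurrences of $P$, so this count is monotone. A greedy scan of the sorted list
computes it.

\paragraph{Consecutive occurrences.}
For an interval $[\alpha,\beta]$ fixed in advance, the query asks how many neighbours in the sorted
list $\Occ(P)$ are at a distance in $[\alpha,\beta]$. Let $\phi_\beta(P)$ count the $i\in\Occ(P)$ for
which $(i,i+\beta]$ contains another occurrence. This count is monotone and is computed by one scan.
The answer is $\phi_\beta(P)-\phi_{\alpha-1}(P)$.

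\paragraph{Property-restricted occurrences.}
A non-decreasing array $\pi$ with values in $[0,n]$ is fixed in advance, and the query asks for the
number of $i\in\Occ(P)$ with $i+m\le\pi[i]$. This count is monotone, and (T2) stores the increasing
sequence $\pi[i]+i$ in $\cO(n)$ bits.

\begin{corollary}
Fix $j\ge1$. Each of the three problems can be solved in $\cO(m)$ time with
$\cO(n\log\sigma\log^*n)$ bits, in $\cO(m)$ time with $\cO(n\log\sigma+n\log^{(j)}n)$ bits, and in
$\cO(m\log^{(j)}n)$ time with $\cO(n\log\sigma)$ bits.
\end{corollary}
\begin{proof}
All the counts above have constant cost, and hence also any larger cost. Apply
Theorem~\ref{thm:main} with $(t,g)=(2,1)$, with $(t,g)=(\log^{(j)}n,1)$, and with
$(t,g)=(\log^{(j)}n,t/2)$.
\end{proof}

\section{Optimality of the Framework}\label{sec:lower}

A \emph{black-box index} for $T$ consists of a bit string, which may depend on $\phi$, and a
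deterministic query algorithm, which may not. The algorithm may read the bit string and $T$, and
compute on them, for free. It can obtain $\phi(Q)$ for any string $Q$ by calling the routine, which
takes $t\cdot\occ(Q)$ time. The index of Theorem~\ref{thm:main} is of this kind. The bound below does
not apply to an index designed for one particular count.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $S=\lfloor\frac12\log(t/g)\rfloor$, and let $r$ be the largest multiple of $2^S$ with $3Sr^2\le n$.
If the constant $c$ is large enough, then $S\ge3$, $2^S>3CS$, $r\ge2^{S+1}$, and $n=\Theta(Sr^2)$.
For $b\in[0,r)$, let $b_0,b_1,\dots$ be the bits of $b$, least significant first, and define the block
\[
X_b=\prod_{u=1}^{2S}\bigl(0^{r+u}\;1\,b_{u\bmod S}\,1\bigr).
\]
We call the three letters $1\,b_{u\bmod S}\,1$ the $u$th \emph{marker}. We have $|X_b|\le3Sr$.
Let $T$ be $X_0X_1\cdots X_{r-1}$, padded with zeros to length $n$.

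\step{Chains.}
Take $u\in[1,S]$, $z\in[1,r]$, $y\in[2,S-1]$, and a block $X_b$. Consider the fragments of $X_b$ that
start $z$ letters before the $u$th marker and contain the middle letters of exactly $y$ markers. They
form a \emph{chain} of at least $r$ strings, each extending the previous one by a letter.

Each of them contains $1\,0^{r+u+1}\,1$, which occurs in $T$ only between markers $u$ and $u+1$ of a
block. So it occurs once in every block whose number agrees with $b$ in $y$ specified bits, and nowhere
else. This gives $r/2^y$ occurrences. A one-letter extension that leaves the chain either does not
occur or fixes one more bit, so it has at most $r/2^{y+1}$ occurrences. For each $y$ there are $Sr2^y$
chains, and distinct chains are disjoint.

\step{The counts.}
Outside the chains, let $\phi=\occ$. On a chain with parameter $y$, let $\phi$ be any non-increasing
integer sequence with values in $(r/2^{y+1},r/2^y]$. Every such $\phi$ is a monotone count.
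With $v=r/2^{y+1}\ge2$, one chain admits at least
$\binom{r+v-1}{v-1}\ge(r/v)^{v-1}\ge2^{(y+1)v/2}$ sequences. The logarithm of the number of choices
for $\phi$ is thus at least
\[
\sum_{y=2}^{S-1}Sr2^y\cdot\frac{(y+1)r}{2^{y+2}}=\Omega(S^3r^2)=\Omega(n\log^2(t/g)).
\]

\step{The routine does not help.}
A query for a string on a chain has at most $3CgSr$ time. A call of the routine on any string on a
chain takes at least $tr/2^S\ge gr2^S>3CgSr$ time. Such a query can therefore call the routine only
where $\phi=\occ$, and its answer is determined by the stored bit string. Different choices of $\phi$
must have different bit strings.
\end{proof}

\section{Linear-Time Construction Algorithm}\label{sec:build}

We write the semigroup additively, adjoin a neutral element $0$, and let $w[i\dd j)$ denote
$w[i]+\dots+w[j-1]$.

\problem{Semigroup Utility Indexing}{A text $T$ and utilities $w[0],\dots,w[n-1]$.}
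{Given $P$ of length $m$, return $W(P)=\sum_{i\in\Occ(P)}w[i\dd i+m)$.}

In a group, $W(P)$ is a difference of two subtree sums of prefix sums of $w$, one in the suffix tree of
$T$ and one in that of its reverse. The difficulty lies in doing without subtraction. We cut fragments
at grid points, as is usual for semigroup range sums~\cite{AS}. Done naively, this costs $\cO(n)$ at each
of $\log n$ scales. We save the logarithm by merging the utilities of positions that share a frequent
context.

\paragraph{Preprocessing.}
From the suffix tree of $T$~\cite{Far}, we extract in $\cO(n)$ time the trie of frequent substrings,
which has at most $n+1$ nodes. For each $i$, we record the deepest node $e(i)$ that is a prefix of
$T[i\dd n)$, and its depth $f(i)$. A frequent $P$ occurs at $i$ if and only if $e(i)$ lies in the subtree
of $P$. A level ancestor query~\cite{BF} finds the node of any frequent fragment in $\cO(1)$ time.
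We do the same for the reversed text, and let $f'(j)$ be the length of the longest frequent suffix of
$T[0\dd j)$, or $0$ if there is none.

The \emph{scale} of a length $m$, or of a string of that length, is the power of two $L$ with
$L\le m<2L$. A \emph{deposit} is a tuple $(L,i,\theta,x)$, where $x$ is a semigroup element.
It \emph{applies} to a frequent $P$ if $P$ has scale $L$, occurs at $i$, and has length at least $\theta$.

\begin{lemma}\label{lem:deposit}
We can preprocess $\cO(n)$ deposits in $\cO(n)$ time so that, for any frequent $P$, the sum of the values
$x$ of the deposits applying to $P$ is found in $\cO(m)$ time.
\end{lemma}
\begin{proof}
Radix sort the deposits by $L$ and then by the preorder number of $e(i)$. For each frequent $P$, the
deposits of its scale with $i\in\Occ(P)$ form a contiguous range. We find all these ranges by including
the first and last preorder numbers of each subtree in the sort.

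Cut the list of scale $L$ into blocks of $L$ deposits and a shorter remainder. For each block and all
$m\in[L,2L)$, compute the sum of its values with $\theta\le m$. This takes $\cO(L)$ time per block.
For each frequent $P$, add up and store the sums for length $|P|$ of the blocks inside its range.
Distinct strings of one length have disjoint ranges, so each block sum is used at most once.
A query takes the stored total and scans the fewer than $2L$ other deposits of its range.
\end{proof}

For $q\in[0,n]$, let $\rho(q)$ be the largest $r$ such that $T[q-r\dd q+r)$ is a frequent fragment of $T$,
or $0$ if there is none. Then $|\rho(q+1)-\rho(q)|\le1$, and each value of $r$ can be tested with $f$.
Thus one scan computes $\rho$. At scale $L$, a position $q$ is \emph{deep} if $\rho(q)\ge2L$, and
\emph{shallow} otherwise. For a frequent $P$ of scale $L$, we split the terms $w[q]$ of $W(P)$ accordingly.

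\begin{lemma}\label{lem:deep}
In $\cO(n)$ time we can create $\cO(n)$ deposits whose sum, for each frequent $P$, is the deep part of $W(P)$.
\end{lemma}
\begin{proof}
For every scale $L$ and frequent string $C$ of length $4L$, let $V(C)=\sum_{i\in\Occ(C)}w[i+2L]$.
To compute these sums, first add each $w[q]$ to $V(T[q-2L\dd q+2L))$ for the largest $L$ at which $q$ is
deep, if there is one. Then, by decreasing length, add each $V(C)$ with $|C|\ge8$ to the sum of the middle
half of $C$. This takes $\cO(n)$ time.

For each $C$, fix an occurrence $i_C$ and create the deposits $(L,\,i_C+2L-k,\,k+1,\,V(C))$ for
$k\in[0,2L)$. Such a deposit applies to a frequent $P$ of scale $L$ exactly when $k<m$ and $P$ occurs in $C$
at offset $2L-k$. It then accounts for the terms $w[i+k]$ with $i\in\Occ(P)$ for which $C$ is centred at
$i+k$. Each deep term is thus counted once. By Lemma~\ref{lem:charge}(b), there are $\cO(n)$ deposits.
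\end{proof}

The \emph{cells} of scale $L$ are the intervals $[aL,(a+1)L)$ that meet $[0,n]$. A position $c$ is a
\emph{witness} at scale $L$ if $\lfloor L/2\rfloor\le\rho(c)<3L$. A cell is \emph{active} if it or a
neighbouring cell contains a witness.

\begin{lemma}\label{lem:active}
The active cells of all scales have total length $\cO(n)$ and can be listed in $\cO(n)$ time.
If a frequent fragment of scale $L$ contains a shallow position, then all cells meeting it are active.
\end{lemma}
\begin{proof}
Each position is a witness at $\cO(1)$ scales, which gives the listing. Scales $L\le2$ contribute $\cO(n)$
length. For $L\ge4$, a cell with a witness $c$ contains at least $L/4$ positions $q\in[0,n]$ with
$|q-c|\le L/4$. They satisfy $L/4\le\rho(q)<4L$, and a given $q$ does so for at most four scales.
This bounds the total length.

For a frequent fragment $T[i\dd i+m)$ of scale $L$, let $c=i+\lfloor m/2\rfloor$. Then
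$\rho(c)\ge\lfloor L/2\rfloor$, and all positions of the fragment are at distance less than $L$ from $c$.
If one of them is shallow, then $\rho(c)<3L$, so $c$ is a witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:build}]
A query first spells $P$ in the suffix tree, and returns $0$ if $P$ does not occur.

\step{Frequent patterns.}
By Lemmas~\ref{lem:deposit} and~\ref{lem:deep}, only the shallow part remains. Let $w_L[q]=w[q]$ if $q<n$ is
shallow and lies in an active cell of scale $L$, and let $w_L[q]=0$ otherwise. By Lemma~\ref{lem:active},
the shallow part of an occurrence $T[i\dd j)$ of $P$ is $w_L[i\dd j)$. Round $i$ up to a multiple $i^+$ of
$L$, and round $j$ down to a multiple $j^-$ of $L$. Then $j^-\in\{i^+,i^++L\}$, and
\[
w_L[i\dd j)=w_L[i\dd i^+)+w_L[j^-\dd j)+
\begin{cases}w_L[i^+\dd i^++L)&\text{if }m\ge i^++L-i,\\0&\text{otherwise.}\end{cases}
\]
The first term is a deposit at $i$ with $\theta=1$, and the third is a deposit at $i$ with $\theta=i^++L-i$.
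The second term depends only on $L$ and $j$, so it is a deposit in the reversed text. Each term lies within
one cell and vanishes unless that cell is active. An active cell yields $\cO(L)$ deposits, which we compute
from its prefix and suffix sums in $\cO(L)$ time. The total is $\cO(n)$ by Lemma~\ref{lem:active}, and we
apply Lemma~\ref{lem:deposit} to $T$ and to its reverse.

\step{Other patterns.}
Let $\lambda(i)$ and $\lambda'(j)$ be the scales of $\max\{1,f(i)\}$ and $\max\{1,f'(j)\}$.
For each $i$, store $w[i\dd a)$, where $a$ is $i$ rounded up to a multiple of $\lambda(i)$.
For each $j$, store $w[b\dd j)$, where $b$ is $j$ rounded down to a multiple of $\lambda'(j)$.
These sums are empty at scale $1$. Otherwise, $\rho(i)\le f(i)<2\lambda(i)$ and
$\rho(j-1)\le f'(j)<2\lambda'(j)$, so by Lemma~\ref{lem:active} they lie in active cells.
All of them are therefore computed in $\cO(n)$ time. We also store the sums of the $\cO(n)$ dyadic intervals.

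Now let $c=\occ(P)\le m$, and list the occurrences with the suffix tree. For an occurrence $T[i\dd j)$, the
prefix of $P$ of length $f(i)+1$ is not frequent, so $c\le f(i)+1\le2\lambda(i)$. Likewise $c\le2\lambda'(j)$.
Hence $\lambda=\min\{\lambda(i),\lambda'(j)\}\ge c/2$. Both $a$ and $b$ are multiples of $\lambda$ in $[i,j]$.
Either $a$ is the first such multiple or $b$ is the last, so $a\le b$. The interval $[a,b)$ splits into
$\cO(1+\log(m/\lambda))$ dyadic intervals. Adding their sums to the two stored ones gives $w[i\dd j)$.
Over all occurrences, this takes $\cO(c(1+\log(2m/c)))=\cO(m)$ time.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS} N.~Alon and B.~Schieber. Optimal preprocessing for answering on-line product queries.
Technical Report 71/87, Tel Aviv University, 1987.
\bibitem{AP} A.~Apostolico and F.~P. Preparata. Data structures and algorithms for the string statistics
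problem. \emph{Algorithmica} 15(5), 1996.
\bibitem{BCL} B.~Bals, P.~Charalampopoulos, O.~Lachish, S.~P. Pissis, and H.~Verbeek. Text indexing: From
reporting to counting. \emph{ESA} 2026. arXiv:2607.24043.
\bibitem{BN} D.~Belazzougui and G.~Navarro. Alphabet-independent compressed text indexing.
\emph{ACM Trans. Algorithms} 10(4), 2014.
\bibitem{BF} M.~A. Bender and M.~Farach-Colton. The level ancestor problem simplified.
\emph{Theor. Comput. Sci.} 321(1), 2004.
\bibitem{BCC} G.~Bernardini, H.~Chen, A.~Conte, R.~Grossi, V.~Guerrini, G.~Loukides, N.~Pisanti, and
S.~P. Pissis. Indexing strings with utilities. \emph{ICDE} 2025.
\bibitem{BFGL} G.~S. Brodal, R.~Fagerberg, M.~Greve, and A.~L\'opez-Ortiz. Online sorted range reporting.
\emph{ISAAC} 2009.
\bibitem{Eli} P.~Elias. Efficient storage and retrieval by content and address of static files.
\emph{J. ACM} 21(2), 1974.
\bibitem{Far} M.~Farach. Optimal suffix tree construction with large alphabets. \emph{FOCS} 1997.
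\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case
access time. \emph{J. ACM} 31(3), 1984.
\bibitem{GHS} D.~Gabric, \v{S}.~Holub, and J.~Shallit. Maximal state complexity and generalized de Bruijn
words. arXiv:1903.05442.
\bibitem{GOR} R.~Grossi, A.~Orlandi, and R.~Raman. Optimal trade-offs for succinct string indexes.
\emph{ICALP} 2010.
\bibitem{GV} R.~Grossi and J.~S. Vitter. Compressed suffix arrays and suffix trees with applications to text
indexing and string matching. \emph{SIAM J. Comput.} 35(2), 2005.
\bibitem{HT} T.~Hagerup and T.~Tholey. Efficient minimal perfect hashing in nearly minimal space.
\emph{STACS} 2001.
\bibitem{KU} J.~K\"arkk\"ainen and E.~Ukkonen. Sparse suffix trees. \emph{COCOON} 1996.
\bibitem{KR} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms.
\emph{IBM J. Res. Dev.} 31(2), 1987.
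\bibitem{PaT} M.~P\u{a}tra\c{s}cu and M.~Thorup. Dynamic integer sets with optimal rank, select, and
predecessor search. \emph{FOCS} 2014.
\bibitem{PT} S.~P. Pissis and S.~V. Thankachan. Space-efficient text indexing for advanced counting queries.
arXiv:2611.27432, 2026.
\bibitem{RRR} R.~Raman, V.~Raman, and S.~R. Satti. Succinct indexable dictionaries with applications to
encoding $k$-ary trees, prefix sums and multisets. \emph{ACM Trans. Algorithms} 3(4), 2007.
\bibitem{Ruz} M.~Ru\v{z}i\'c. Constructing efficient dictionaries in close to sorting time. \emph{ICALP} 2008.
\bibitem{Wei} P.~Weiner. Linear pattern matching algorithms. \emph{SWAT} 1973.
\end{thebibliography}

\end{document}
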